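\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dtree}{2^{<\omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stopping-time Banach spaces]{Factorisation in stopping-time Banach spaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kania and Lechner proved that the identity factors through every operator with large
diagonal on the stopping-time spaces $S^E$ and $B^E$, on their $\ell^p$-sums and, under a
condition on $E$, on the dual $D^E$ of $S^E$. They deduced that the algebra of operators on
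each of these spaces has a unique maximal ideal.

We give a short, self-contained proof that covers all these spaces at once. One recursion
on the dyadic tree compresses an operator to nearly a multiple of the identity. The
non-separable spaces need only a preliminary counting argument.
\end{abstract}

\maketitle

\section{Introduction and main results}

Rosenthal's stopping-time space $S^1$ and its companion $B$ are counterparts of $L^1$ and of
the space of continuous functions on the Cantor set that possess unconditional bases; see
\cite{BO}. Apatsidis \cite{Ap} studied operators on $S^1$ and showed that this space is
primary. Kania and Lechner \cite{KL} placed both spaces in the following family.

Let $E$ be a real Banach space with a normalised $1$-subsymmetric basis, indexed by the
dyadic tree $\dtree$ in its standard linear order. The spaces $S^E$ and $B^E$ are the
completions of $c_{00}(\dtree)$ under the norms
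\[
 \|x\|_{S^E}=\sup_{\mathcal A\text{ antichain}}\|x\one_{\mathcal A}\|_E,
 \qquad
 \|x\|_{B^E}=\sup_{\mathcal A\text{ chain}}\|x\one_{\mathcal A}\|_E,
\]
and $D^E=(S^E)^*$. (By unconditionality, chains and branches give the same supremum.) The
basis of $E$ is \emph{incomparably non-$c_0$ on antichains} if, for every sequence
$(\Lambda_j)$ of pairwise incomparable subsets of $\dtree$ and every $\varepsilon>0$, there
are $a_1,\dots,a_n\geqslant0$ with sum $1$ such that
\begin{equation}\label{eq:nonc0}
 \sum_{j=1}^n a_j\|z_j\|_E\leqslant\varepsilon\Bigl\|\sum_{j=1}^n z_j\Bigr\|_E
\end{equation}
whenever $\mathcal A$ is an antichain and each $z_j\in E$ is supported on
$\Lambda_j\cap\mathcal A$.

Throughout, $X$ is $S^E$ or $B^E$, and $(Z,Y)$ is one of these dual pairs:
\begin{itemize}
\item[(a)] $(X,X^*)$;
\item[(b)] $(\ell^p(X),\ell^{p'}(X^*))$, where $1\leqslant p\leqslant\infty$ and
 $1/p+1/p'=1$;
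\item[(c)] $(D^E,S^E)$, where the basis of $E$ is incomparably non-$c_0$ on antichains; in
 this case $X=S^E$.
\end{itemize}
We write $u_\gamma$ for the unit vectors of both $Z$ and $Y$. The \emph{diagonal entries} of
an operator $T\in\mathscr B(Z)$ are the numbers $\langle Tu_\gamma,u_\gamma\rangle$. Put
\[
 \mathscr M_Z=\{T\in\mathscr B(Z)\colon ATB\neq I_Z\text{ for all }A,B\in\mathscr B(Z)\}.
\]
The unit vector system has the \emph{factorisation property} if $T\notin\mathscr M_Z$
whenever $\inf_\gamma|\langle Tu_\gamma,u_\gamma\rangle|>0$. The two strategic properties
below are recalled in Section~\ref{sec:prelim}.

Our purpose is to reprove the main results of \cite{KL} on stopping-time spaces, which are
the first and third theorems of its introduction.

\begin{mainth}[Kania--Lechner]\label{th:A}
The unit vector basis of $X$ is $1$-strategically reproducible. In each of the cases
\textup{(a)}, \textup{(b)} and \textup{(c)}, the unit vector system is strategically
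supporting and has the factorisation property in $Z\times Y$.
\end{mainth}

\begin{mainth}[Kania--Lechner]\label{th:B}
In each of the three cases, $\mathscr M_Z$ is the unique maximal ideal of $\mathscr B(Z)$.
The spaces $\ell^p(S^E)$ and $\ell^p(B^E)$ are primary for $1\leqslant p\leqslant\infty$.
\end{mainth}

Both rest on the next statement, which is proved in Section~\ref{sec:factor}.

\begin{mainth}\label{th:C}
For every $T\in\mathscr B(Z)$ and $\varepsilon>0$ there are contractions
$J,R\in\mathscr B(Z)$ with $RJ=I_Z$, and a diagonal entry $\lambda$ of $T$, such that
$\|RTJ-\lambda I_Z\|\leqslant\varepsilon$.
\end{mainth}

\begin{proof}[Proof of Theorem~\ref{th:A}]
The strategic properties are Corollary~\ref{cor:games}. Suppose that all diagonal entries of
$T$ have modulus at least $\delta>0$, and apply Theorem~\ref{th:C} with
$\varepsilon<\delta$. Then $RTJ$ is invertible, and $I_Z=(RTJ)^{-1}RTJ$ factors through $T$
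with constant at most $1/(\delta-\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Apply Theorem~\ref{th:C} to any $T$, with $\varepsilon<1/2$. As $|\lambda|$ or $|1-\lambda|$
is at least $1/2$, either $RTJ$ or $R(I_Z-T)J=I_Z-RTJ$ is invertible. Thus $I_Z$ factors
through $T$ or through $I_Z-T$.

The rest is standard \cite{DJ,Pe}. If $A(T_1+T_2)B=I_Z$, then $I_Z$ factors through $AT_1B$
or through $I_Z-AT_1B=AT_2B$. Hence $\mathscr M_Z$ is closed under addition. It is also
closed under left and right multiplication, omits $I_Z$ and contains every proper ideal, so
it is the unique maximal ideal.

In case (b), let $Z=W\oplus V$. The identity factors through one of the two associated
projections, so we may assume that $W\cong Z\oplus U$ for some $U$. Since
$Z\cong\ell^p(Z)\cong\ell^p(W)\oplus\ell^p(V)$, we have $Z\cong Z\oplus Z$ and
$Z\cong Z\oplus W$. Therefore $W\cong Z\oplus Z\oplus U\cong Z\oplus W\cong Z$.
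\end{proof}

In \cite{KL}, the factorisation property in cases (a) and (b) is obtained from three
game-theoretic theorems of Lechner, Motakis, M\"uller and Schlumprecht
(\cite[Theorems~3.12 and~7.6]{LMMS1} and \cite[Corollary~3.8]{LMMS2}). Case (c) has its own
induction, which carries a shrinking finite union of subtrees from step to step.
Theorem~\ref{th:B} then comes from an abstract criterion proved by averaging over signs. We
use none of these. (That criterion also has applications to classical spaces, which we do not
revisit.)

What makes the proof short is the order of the steps. We first pass to a copy of $Z$ on which
the operator is given by its matrix (Lemma~\ref{lem:rows}). After this, rows and columns
play the same role in all three cases, and a single choice of nodes (Lemma~\ref{lem:select})
makes the off-diagonal entries summable and the diagonal nearly constant. The same choice
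yields both strategic properties.

The ingredients have a history. Lemmas~\ref{lem:copies} and~\ref{lem:null}, and the
convexity estimate in Lemma~\ref{lem:rows}, are observations from \cite[Sections~4
and~5]{KL}, reproved here. The density argument for partitions of a tree is folklore.
Reducing an operator by thinning out a basis is classical; see \cite{CL,Le} for symmetric
and subsymmetric bases. Making a functional small on a subset of the coordinates goes back
at least to Lindenstrauss \cite{Li}. Our counting argument adapts Whitley's proof \cite{Wh}
that $c_0$ is uncomplemented in $\ell^\infty$. The dichotomy between $T$ and $I_Z-T$ is the
primary factorisation property studied by Acuaviva and Kania \cite{AK}. Acuaviva \cite{Ac}
recently transferred its uniform version to $\ell^1$-, $c_0$- and $\ell^\infty$-sums by
elementary means, under cotype or self-similarity assumptions that we do not make.

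\section{Preliminaries}\label{sec:prelim}

\subsection{The dyadic tree}
The tree $\dtree$ consists of the finite sequences of zeros and ones. We write $|t|$ for the
length of $t$, $t^\smallfrown s$ for concatenation, and $s\sqsubseteq t$ if $t$ extends $s$
(equality allowed). Two sets of nodes are \emph{incomparable} if no node of one extends a
node of the other. The standard linear order $<$ compares nodes first by length and then
lexicographically. That the basis of $E$ is $1$-subsymmetric means that it is
$1$-unconditional and that moving the coefficients of a vector along a $<$-increasing map
preserves the norm.

\subsection{Coordinates}
Let $K=\mathbb N$ in case (b) and $K=\{1\}$ otherwise, and put $\Gamma=K\times\dtree$. When
$K=\{1\}$ we identify $\Gamma$ with $\dtree$. Fix an enumeration $\gamma_1,\gamma_2,\dots$
of $\Gamma$ that lists each $\{k\}\times\dtree$ in the order $<$.

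We regard the elements of $Z$ and $Y$ as functions on $\Gamma$. The unit vectors form a
normalised $1$-unconditional basis of $X$. It follows that $\|u_\gamma\|=1$ in both $Z$ and
$Y$, that multiplication by a bounded function $w$ has norm $\|w\|_\infty$ on both spaces,
and that
\[
 \langle z,y\rangle=\sum_{\gamma\in\Gamma}z(\gamma)y(\gamma)\qquad(z\in Z,\ y\in Y),
\]
with absolute convergence. This pairing identifies $Y$ isometrically with a closed subspace
of $Z^*$. We have $Y=Z^*$ except possibly when $Z=\ell^\infty(X)$ or $Z=D^E$.

\subsection{The strategic properties}
Both are defined by a game. Player~I first splits $\Gamma$ into two classes. At turn
$\gamma=\gamma_1,\gamma_2,\dots$, Player~II chooses a finite subset $F_\gamma$ of one class
and numbers $\lambda^\gamma_\beta,\mu^\gamma_\beta$ $(\beta\in F_\gamma)$, after which
Player~I chooses signs $\varepsilon^\gamma_\beta$. The outcome is
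\[
 b_\gamma=\sum_{\beta\in F_\gamma}\varepsilon^\gamma_\beta\lambda^\gamma_\beta u_\beta\in Z,
 \qquad
 b_\gamma^*=\sum_{\beta\in F_\gamma}\varepsilon^\gamma_\beta\mu^\gamma_\beta u_\beta\in Y.
\]

\begin{dfn}[\cite{KL}]
The unit vector system is \emph{strategically supporting} if, for each $\eta>0$, Player~II
can keep to a single class and ensure that
$\lambda^\gamma_\beta\mu^\gamma_\beta\geqslant0$, that
$1\leqslant\langle b_\gamma,b_\gamma^*\rangle\leqslant1+\eta$, and that $(b_\gamma)$ and
$(b^*_\gamma)$ are dominated by $(u_\gamma)$ in $Z$ and in $Y$, respectively. Domination in
$Z$ means that whenever $\sum a_\gamma u_\gamma$ converges in $\sigma(Z,Y)$, so does
$\sum a_\gamma b_\gamma$, and $\|\sum a_\gamma b_\gamma\|\leqslant
C\|\sum a_\gamma u_\gamma\|$ for a fixed $C$. In $Y$ one uses $\sigma(Y,Z)$.
\end{dfn}

\begin{dfn}[\cite{LMMS1}]
In case (a), let Player~I also open each turn $t$ by naming $\eta_t>0$, a closed subspace
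$W_t\subset X$ and a weak*-closed subspace $G_t\subset X^*$, both of finite codimension. The
basis is \emph{$1$-strategically reproducible} if, for each $C>1$, Player~II can use
non-negative coefficients with $\langle b_t,b_t^*\rangle=1$ and ensure that
$\dist(b_t,W_t)<\eta_t$, that $\dist(b_t^*,G_t)<\eta_t$, and that $(b_t)$ and $(b_t^*)$ are
equivalent to the unit vectors of $X$ and $X^*$ with constant $\sqrt C$ in each direction.
\end{dfn}

The version of the latter definition in \cite{KL} has no initial partition, which only makes
the task of Player~II easier.

\section{Subtrees and strategic reproducibility}

\subsection{Linearly order-isomorphic subtrees}
A \emph{tree embedding} is a strictly $<$-increasing map $\tau\colon\dtree\to\dtree$ such
that $s\sqsubseteq t$ if and only if $\tau(s)\sqsubseteq\tau(t)$. An \emph{embedding} is a
map $\theta\colon\Gamma\to\Gamma$ of the form $\theta(k,t)=(m_k,\tau_k(t))$, where the $m_k$
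are distinct and the $\tau_k$ are tree embeddings. For a function $v$ on $\Gamma$, put
$R_\theta v=v\circ\theta$, and let $J_\theta v$ equal $v\circ\theta^{-1}$ on
$\theta(\Gamma)$ and $0$ elsewhere. Then $R_\theta J_\theta v=v$ and
$J_\theta u_\gamma=u_{\theta(\gamma)}$, and the two maps are adjoint to each other under the
pairing.

\begin{lem}\label{lem:copies}
On both $Z$ and $Y$, the map $J_\theta$ is an isometry and $R_\theta$ is a contraction.
\end{lem}

\begin{proof}
Let $\tau$ be a tree embedding and $x\in c_{00}(\dtree)$. Subsymmetry gives
$\|(J_\tau x)\one_{\mathcal A}\|_E=\|x\one_{\tau^{-1}(\mathcal A)}\|_E$. As $\mathcal A$
runs through all antichains (or all chains), so does $\tau^{-1}(\mathcal A)$. Hence $J_\tau$
is an isometry on $X$, and
$\|R_\tau x\|=\|J_\tau R_\tau x\|=\|x\one_{\tau(\dtree)}\|\leqslant\|x\|$. By duality both
maps are contractions on $X^*$, where $R_\tau J_\tau=I$ makes $J_\tau$ an isometry. In
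case~(b), apply this in each summand.
\end{proof}

Call an infinite set of nodes \emph{flat} if it is a chain, when $X=S^E$, or an antichain,
when $X=B^E$.

\begin{lem}\label{lem:null}
If $v\in Z\cup Y$, $k\in K$ and $\mathcal C$ is flat, then $v(k,t)\to0$ as $t$ runs through
$\mathcal C$.
\end{lem}

\begin{proof}
The function $v(k,\cdot)$ belongs to $X$ or to $X^*$, and elements of $X$ vanish at
infinity. A chain meets an antichain at most once, so $\|\sum_{t\in F}\pm u_t\|_X\leqslant1$
for all finite $F\subset\mathcal C$. Hence $\sum_{t\in\mathcal C}|x^*(t)|\leqslant\|x^*\|$
for $x^*\in X^*$.
\end{proof}

\subsection{Choosing the nodes}

\begin{lem}\label{lem:select}
Every finite partition of $\Gamma$ has a class $N$ with the following property. One can
choose $\theta(\gamma_1),\theta(\gamma_2),\ldots\in N$ successively so that $\theta$ is an
embedding and
\begin{equation}\label{eq:small}
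 |v(\theta(\gamma_n))|\leqslant\eta_n\qquad(v\in V_n),
\end{equation}
where the finite set $V_n\subset Z\cup Y$ and the number $\eta_n>0$ are arbitrary and may be
announced just before the $n$th choice.
\end{lem}

\begin{proof}
Say that $A\subset\dtree$ is \emph{dense above} $r$ if every extension of $r$ has an
extension in $A$. If $A_1,\dots,A_l$ cover $\dtree$, one of them is dense above some node.
Otherwise we could find $r_1\sqsubseteq\dots\sqsubseteq r_l$ such that $r_i$ has no
extension in $A_i$, and $r_l$ would not be covered. Apply this in each $\{m\}\times\dtree$
and use the pigeonhole principle. We get a class $N$, distinct $m_k\in K$ and nodes $r_k$
$(k\in K)$ such that $N_k=\{t\colon(m_k,t)\in N\}$ is dense above $r_k$.

For every $r\sqsupseteq r_k$, the set $N_k$ contains a flat set of extensions of $r$.
Indeed, repeated extension gives an infinite chain, and extending each of
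$r^\smallfrown1,\ r^\smallfrown01,\ r^\smallfrown001,\dots$ gives an infinite antichain.

At step $n$, write $\gamma_n=(k,t)$. Put $r=r_k$ if $t=\varnothing$, and
$r=\tau_k(s)^\smallfrown i$ if $t=s^\smallfrown i$ with $i\in\{0,1\}$. Take a flat subset of
$N_k$ consisting of extensions of $r$. By Lemma~\ref{lem:null}, it contains a node
$\tau_k(t)$, longer than all nodes chosen so far, such that
$\theta(\gamma_n)=(m_k,\tau_k(t))$ satisfies \eqref{eq:small}.

Since the lengths increase, $\tau_k$ is strictly $<$-increasing. Since
$\tau_k(s^\smallfrown i)\sqsupseteq\tau_k(s)^\smallfrown i$, it preserves both extension and
incomparability. Thus $\theta$ is an embedding.
\end{proof}

\begin{cor}\label{cor:games}
The unit vector system is strategically supporting in $Z\times Y$, and the basis of $X$ is
$1$-strategically reproducible.
\end{cor}

\begin{proof}
Player~II applies Lemma~\ref{lem:select} to the given partition and plays
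$F_\gamma=\{\theta(\gamma)\}$ with both coefficients equal to $1$. Then
$b_\gamma=b_\gamma^*=w(\gamma)u_{\theta(\gamma)}$, where $w$ records the signs of Player~I,
so $\langle b_\gamma,b_\gamma^*\rangle=1$. The map $v\mapsto J_\theta(wv)$ is an isometry on
$Z$ and on $Y$, and sends $u_\gamma$ to $w(\gamma)u_{\theta(\gamma)}$. It has the adjoint
$v\mapsto wR_\theta v$, so it is continuous for $\sigma(Z,Y)$ and $\sigma(Y,Z)$. This gives
all the required dominations and equivalences, with constant $1$.

It remains to control the distances in case (a). The subspaces $W_t$ and $G_t$ are the
annihilators of finite sets $V'\subset X^*$ and $V''\subset X$. All norms on the
finite-dimensional spaces $X/W_t$ and $X^*/G_t$ are equivalent, so there is $C_t>0$ with
\[
 \dist(u_s,W_t)+\dist(u_s,G_t)\leqslant C_t\sum_{v\in V'\cup V''}|v(s)|\qquad(s\in\dtree).
\]
Player~II therefore uses \eqref{eq:small} with the set $V'\cup V''$ and a sufficiently small
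bound.
\end{proof}

\section{Factorisation of the identity}\label{sec:factor}

\subsection{Subspace annihilation}
An operator on $\ell^\infty(X)$ or $D^E$ need not be determined by its matrix, because its
rows may lie in $Z^*\setminus Y$. The next lemma removes this difficulty. It is the only
place where \eqref{eq:nonc0} is used.

\begin{lem}\label{lem:rows}
For every countable $\Phi\subset Z^*$ there is an embedding $\rho$ such that
$\varphi\circ J_\rho\in Y$ for all $\varphi\in\Phi$.
\end{lem}

\begin{proof}
If $Y=Z^*$, take the identity map. In the two remaining cases we define an embedding
$\rho_\alpha$ for each $\alpha\in\{0,1\}^{\mathbb N}$, sets $\Gamma_n\subset\Gamma$, and a
notion of separation.
\begin{itemize}
\item For $Z=\ell^\infty(X)$, fix an injection $\nu\colon\dtree\to\mathbb N$ and put
\[
 \rho_\alpha(k,t)=(\nu(\alpha|_k),t),\qquad\Gamma_n=\{(k,t)\colon k\geqslant n\}.
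\]
Two subsets of $\Gamma$ are \emph{separated} if they have no first coordinate in common.
\item For $Z=D^E$, put
\[
 \rho_\alpha(t)=\bigl(\alpha(1),t(1),\dots,\alpha(|t|),t(|t|)\bigr),\qquad
 \Gamma_n=\{t\colon|t|\geqslant n\}.
\]
Two subsets of $\Gamma$ are \emph{separated} if they are incomparable.
\end{itemize}
In both cases, $\rho_\alpha(\Gamma_n)$ and $\rho_\beta(\Gamma_n)$ are separated whenever
$\alpha|_n\neq\beta|_n$.

We claim that a sequence $(x_j)$ in the unit ball of $Z$ with pairwise separated supports
$\Lambda_j$ has convex combinations of arbitrarily small norm. In $\ell^\infty(X)$, take
averages. In $D^E$, given $\varepsilon>0$, take $a_1,\dots,a_n$ as in \eqref{eq:nonc0}. For
$y\in c_{00}(\dtree)$, choose antichains $\mathcal A_j\subset\Lambda_j$ with
$\|y\one_{\Lambda_j}\|_{S^E}=\|y\one_{\mathcal A_j}\|_E$. Their union $\mathcal A$ is an
antichain, so
\[
 \Bigl|\Bigl\langle\sum_{j=1}^na_jx_j,y\Bigr\rangle\Bigr|
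 \leqslant\sum_{j=1}^na_j\|y\one_{\mathcal A_j}\|_E
 \leqslant\varepsilon\|y\one_{\mathcal A}\|_E\leqslant\varepsilon\|y\|_{S^E}.
\]
This proves the claim.

Fix $\varphi\in Z^*$ and $\varepsilon>0$, and suppose that
$\dist(\varphi\circ J_{\rho_\alpha},Y)>\varepsilon$ for infinitely many $\alpha$. By
compactness, we may pick such points $\alpha_1,\alpha_2,\dots$ that converge in
$\{0,1\}^{\mathbb N}$ and first differ from their limit at positions $n_1<n_2<\cdots$. The
functional $z\mapsto\varphi(J_{\rho_{\alpha_j}}(z\one_{\Gamma\setminus\Gamma_{n_j}}))$
depends on only finitely many summands of $\ell^\infty(X)$, or finitely many coordinates of
$D^E$, so it lies in $Y$. Hence there is $z_j$ in the unit ball of $Z$, supported on
$\Gamma_{n_j}$, such that $x_j=J_{\rho_{\alpha_j}}z_j$ satisfies $\varphi(x_j)>\varepsilon$.
For $i<j$ we have $\alpha_i|_{n_i}\neq\alpha_j|_{n_i}$, so $x_i$ and $x_j$ have separated
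supports. But $\varphi>\varepsilon$ on the convex hull of $(x_j)$, which contradicts the
claim.

As $Y$ is closed in $Z^*$, it follows that $\varphi\circ J_{\rho_\alpha}\in Y$ for all but
countably many $\alpha$. Since $\Phi$ is countable, some $\alpha$ works for all
$\varphi\in\Phi$.
\end{proof}

\subsection{Reduction to a scalar}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $c_\gamma=Tu_\gamma\in Z$ be the columns of $T$, and let $r_\gamma\in Z^*$, given by
$r_\gamma(z)=(Tz)(\gamma)$, be its rows. Apply Lemma~\ref{lem:rows} to the rows. The
operator $R_\rho TJ_\rho$ has rows $r_{\rho(\gamma)}\circ J_\rho\in Y$, and its diagonal
entries are among those of $T$. By Lemma~\ref{lem:copies} it suffices to prove the theorem
for this operator. We may thus assume that every $r_\gamma$ belongs to $Y$.

Partition $\Gamma$ into finitely many classes, on each of which the diagonal entries of $T$
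vary by at most $\varepsilon/2$. Apply Lemma~\ref{lem:select}, writing
$\beta_n=\theta(\gamma_n)$, with
\[
 V_n=\{c_{\beta_j},r_{\beta_j}\colon j<n\},\qquad\eta_n=2^{-n-2}\varepsilon.
\]
Put $a_{ij}=c_{\beta_j}(\beta_i)=r_{\beta_i}(\beta_j)$ and $\lambda=a_{11}$. All $\beta_i$
lie in one class, so $|a_{ii}-\lambda|\leqslant\varepsilon/2$. For $i\neq j$,
\eqref{eq:small} gives $|a_{ij}|\leqslant\eta_{\max(i,j)}$, whence
\[
 \sum_{i\neq j}|a_{ij}|\leqslant\sum_{n=1}^\infty2(n-1)\eta_n=\varepsilon/2.
\]
Because the rows lie in $Y$, we have
\[
 (R_\theta TJ_\theta z)(\gamma_i)=\langle J_\theta z,r_{\beta_i}\rangle
 =\sum_{j=1}^\infty a_{ij}z(\gamma_j)\qquad(z\in Z).
\]
So $R_\theta TJ_\theta-\lambda I_Z$ is the sum of multiplication by
$\gamma_i\mapsto a_{ii}-\lambda$ and of the absolutely convergent series of rank-one
operators $\sum_{i\neq j}a_{ij}\langle\,\cdot\,,u_{\gamma_j}\rangle u_{\gamma_i}$. Each of
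the two has norm at most $\varepsilon/2$.
\end{proof}

\section{A further application}

The argument also covers the $\ell^p$-sums of $D^E$, which are not treated in \cite{KL}.

\begin{cor}
Let the basis of $E$ be incomparably non-$c_0$ on antichains, and let
$1\leqslant p\leqslant\infty$. Then the unit vector system of $Z=\ell^p(D^E)$ has the
factorisation property, $\mathscr M_Z$ is the unique maximal ideal of $\mathscr B(Z)$, and
$Z$ is primary.
\end{cor}

\begin{proof}
Take $X=S^E$, $Y=\ell^{p'}(S^E)$ and $K=\mathbb N$. Only the proof of Lemma~\ref{lem:rows}
needs a change. First choose an embedding $\rho'$ such that
$\varphi\circ J_{\rho'}\in\ell^{p'}((D^E)^*)$ for all $\varphi\in\Phi$. For $p<\infty$ the
identity will do. For $p=\infty$, use the argument given for $\ell^\infty(X)$, which works
for any summand. These functionals have countably many components $\psi\in(D^E)^*$ in total.
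Case (c) of the lemma gives a tree embedding $\tau$ with $\psi\circ J_\tau\in S^E$ for all
of them, and $\rho(k,t)=\rho'(k,\tau(t))$ is the required embedding. Theorem~\ref{th:C} and
its consequences now follow as before.
\end{proof}

\end{document}
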